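# Distance-regular digraphs of girth at least five are trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every distance-regular digraph of girth at least 5 is a directed cycle or a coclique extension of one. Leonard and Nomura (1993) proved this for girth at least 9. The bound 5 is best possible. Consequently, a non-symmetric P-polynomial association scheme that does not come from a directed cycle has at most four classes, and at most three if it is primitive.

## 1. Introduction

Digraphs are finite, loopless and strongly connected. We write $\partial(x,y)$ for the directed distance and put $\Gamma_i(x)=\{y:\partial(x,y)=i\}$. The *girth* $g$ is the length of a shortest directed cycle.

A digraph is *distance-regular* if the relations $\{(x,y):\partial(x,y)=i\}$ form an association scheme. Damerell [D] introduced this notion, generalizing Lam's distance-transitive digraphs [La]. See [MP] for a comparison of the definitions in use. For $g=2$ one gets the undirected distance-regular graphs. For $g\ge3$ one gets exactly the non-symmetric P-polynomial association schemes.

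The *$m$-coclique extension* of a digraph $\Omega$ has vertex set $V\Omega\times\{1,\dots,m\}$, with $(x,i)\to(y,j)$ whenever $x\to y$. Directed cycles and their coclique extensions are distance-regular. We call them *trivial*. We use the following structure theorem.

**Theorem A** (Damerell [D]; see also [ZYW, §3]). *Let $\Gamma$ be a distance-regular digraph of girth $g\geq3$. Then $\partial(x,y)+\partial(y,x)=g$ whenever $0<\partial(x,y)<g$. The diameter is either $g-1$ ($\Gamma$ is called short) or $g$. In the latter case $\Gamma$ is an $m$-coclique extension, with $m\geq2$, of a short distance-regular digraph of girth $g$.*

The basic existence question is which girths admit a nontrivial example. The following was known.

* For $g=3$ the short examples are the doubly regular tournaments, such as the Paley tournaments. The case $g=4$ was studied by Enomoto and Mena [EM], and Liebler and Mena [LM] constructed an infinite family.
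* Bannai, Cameron and Kahn [BCK] excluded odd $g\ge5$ under the stronger hypothesis of distance-transitivity.
* Leonard [Le] and Munemasa [Mu] studied the Q-polynomial case.
* Leonard and Nomura [LN] proved that every nontrivial example has $g\le8$.

Girth 6 is also the subject of a paper of Takahashi [T], which I have not been able to consult. To my knowledge $g\le8$ has remained the best general bound, and it is the bound quoted in [YLW] and [ZYW]. The scarcity of examples of large diameter motivated the theory of weakly distance-regular digraphs [WS, YLW].

We answer the existence question completely.

**Theorem 1.** *Every distance-regular digraph of girth at least $5$ is a directed cycle or a coclique extension of a directed cycle. Thus a nontrivial distance-regular digraph of girth $g\geq3$ exists if and only if $g\in\{3,4\}$.*

**Corollary 2.** *A non-symmetric P-polynomial association scheme that is not the distance scheme of a trivial digraph has at most four classes. If it is primitive, it has at most three.*

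**Corollary 3.** *Every distance-transitive digraph of girth at least $5$ is trivial.*

Corollary 2 applies in particular to the schemes of the P-polynomial weakly distance-regular digraphs studied in [ZYW]. Corollary 3 extends the nonexistence theorem of [BCK] to even girth, and its proof uses no group theory.

Section 2 derives identities from the normality of the adjacency matrix, together with one counting inequality. These exclude all $g\ge7$ (Section 3), without using the bound of [LN]. For $g=6$ we count transitive tournaments on four vertices and compare the count with a real eigenvalue (Section 4). For $g=5$ a Krein condition reduces the problem to three quadratic equations with no integer roots (Section 5).

## 2. Parameters and identities

In Sections 2–5, $\Gamma$ is a short distance-regular digraph on $n$ vertices, with girth $g\ge5$ and valency $k\ge2$. We shall derive a contradiction.

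Let $A_0=I,\ A_1=A,\dots,A_{g-1}$ be the distance matrices, and let $k_i$ be their valencies. By Theorem A, $A_i^T=A_{g-i}$ and $k_i=k_{g-i}$ for $0<i<g$. Each $A_i$ is a polynomial of degree $i$ in $A$. Hence the $A_i$ commute, $A$ is normal, and $A$ has exactly $g$ distinct eigenvalues.

Let $\theta$ be an eigenvalue of multiplicity $m$, and let $v_i$ be the eigenvalue of $A_i$ on the $\theta$-eigenspace. The orthogonal projection onto this eigenspace is the positive semidefinite matrix
$$E_\theta=\frac mn\sum_{i=0}^{g-1}\frac{\overline{v_i}}{k_i}A_i .$$
Indeed, $E_\theta$ is a polynomial in $A$, and its coefficient at $A_i$ is $\operatorname{tr}(E_\theta A_i^T)/(nk_i)$.

**Lemma 2.1.** *If $1\le i\le j\le g-i$, then $k_j\ge k_i$.*

*Proof.* For $\partial(x,y)=j$, let $c_j$ count the in-neighbours of $y$ in $\Gamma_{j-1}(x)$, and let $f_j$ count the out-neighbours of $y$ in $\Gamma_{j+1}(x)$. Then $k_jf_j=k_{j+1}c_{j+1}$. Replacing $x$ by its successor on a shortest path to $y$ shows that $c_j$ is nondecreasing and $f_j$ is nonincreasing in $j$. So the sequence $k_1,\dots,k_{g-1}$ is log-concave. It is also symmetric, and the claim follows. ∎

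From now on, an unadorned $\sum$ runs over $2\le j\le g-2$, and $\sum'$ runs over $3\le j\le g-3$. Put
$$t=k_2/k,\qquad s_j=k_j/k_2,\qquad s=s_3.$$
Then $s_2=s_{g-2}=1$, and $s_j\ge s\ge1$ for $3\le j\le g-3$.

For $\partial(w,x)=j$ define
$$\mu_j=|\Gamma_1(w)\cap\Gamma_1(x)|,\qquad P_j=|\Gamma_2(w)\cap\Gamma_1(x)|.$$
These are the coefficients of $A_j$ in $AA^T$ and $A_2A^T$, respectively, and $\mu_j=\mu_{g-j}$. Define integers $\lambda\geq0$ and $c\geq1$ by $A^2=\lambda A+cA_2$, and abbreviate
$$L=\lambda+1,\quad \mu=\mu_2,\quad \nu=\mu_3,\quad a=P_2,\quad b=P_{g-2},\quad \gamma=c_3 .$$

We use the inner product $\langle M,N\rangle=\operatorname{tr}(MN^T)/(nk)$. The $A_i$ are orthogonal, $\langle A_i,A_i\rangle=k_i/k$, and $\langle AM,N\rangle=\langle M,A^TN\rangle$. Using this adjointness to identify coefficients gives
$$
\begin{aligned}
A^2&=\lambda A+cA_2,\\
AA^T&=kI+\lambda(A+A^T)+\textstyle\sum\mu_jA_j,\\
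AA_2&=\mu tA+aA_2+\gamma A_3,\\
A^TA_2&=ctA+\mu tA^T+\textstyle\sum P_jA_j.
\end{aligned}
$$
For example, the coefficient of $A$ in $AA_2$ is $\langle A_2,A^TA\rangle=\mu t$.

**Lemma 2.2.** *The following identities hold.*

$$k=\lambda+ct,\tag{1}$$
$$ct=L+t\textstyle\sum s_j\mu_j,\tag{2}$$
$$k=\mu+a+s\gamma,\tag{3}$$
$$s\gamma=c+b+\textstyle\sum' s_jP_j,\tag{4}$$
$$c(c-1)t=\lambda L+t\textstyle\sum s_j\mu_j^2,\tag{5}$$
$$s\gamma^2=c^2t+b^2+\textstyle\sum' s_jP_j^2,\tag{6}$$
$$cb=\mu a+\nu s\gamma,\tag{7}$$
$$c(a-\lambda)=\mu(a+b)+\textstyle\sum' s_j\mu_jP_j,\tag{8}$$
$$L(L-c)=t\textstyle\sum s_j\mu_j(c-1-\mu_j).\tag{9}$$

*Proof.* Taking row sums in the four products gives (1)–(4) in turn.

Since $A$ is normal, $\langle AM,AN\rangle=\langle A^TM,A^TN\rangle$. The choices $(M,N)=(A,A)$, $(A_2,A_2)$, $(A_2,A^T)$ and $(A_2,A)$ give, respectively,
$$
\begin{aligned}
\lambda^2+c^2t&=k+2\lambda^2+t\textstyle\sum s_j\mu_j^2,\\
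\mu^2t^2+a^2t+\gamma^2st&=c^2t^2+\mu^2t^2+t\textstyle\sum s_jP_j^2,\\
\lambda\mu t+\mu at+\nu\gamma st&=\lambda\mu t+cbt,\\
\lambda\mu t+cat&=\lambda ct+\lambda\mu t+t\textstyle\sum s_j\mu_jP_j.
\end{aligned}
$$
These simplify to (5)–(8), using (1) for the first. Finally, subtracting $c-1$ times (2) from (5) gives (9). ∎

The positivity statements (ii) and (iii) below go back to [LN]. We include proofs.

**Lemma 2.3.** *For $2\le j\le g-2$:*

*(i) $\mu_2+\dots+\mu_{g-2}\le c-1$;*

*(ii) $\lambda\ge1$;*

*(iii) $\mu_j\ge1$;*

*(iv) $P_j\ge L-\mu_j$.*

*Proof.* (i) By (2), the integer $\sum\mu_j$ is less than $c$.

(ii) By (i), the right side of (9) is nonnegative, so $c\le L$. If $\lambda=0$, then $c=1$ and $\mu_2=\dots=\mu_{g-2}=0$. Now (2) and (1) give $t=1$ and $k=1$, contrary to assumption.

(iii) The subdigraph induced on $\Gamma_1(x)$ has out-degree $\lambda\ge1$, so it contains a directed cycle $y_0\to\dots\to y_l\to y_0$. The sequence $\partial(y_0,y_i)$ starts at $0$, ends at $g-1$, and increases by at most one at each step. It therefore takes the value $j$. So some pair at distance $j$ has a common in-neighbour. Since $A^TA=AA^T$, this means $\mu_j\geq1$.

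(iv) Let $\partial(w,x)=j$. By (iii), $w$ and $x$ have a common out-neighbour $v$. Consider $v$ together with the $\lambda$ common out-neighbours of $x$ and $v$. These $L$ vertices lie in $\Gamma_1(x)$ and are at distance at most 2 from $w$. None equals $w$, because $\partial(x,w)=g-j\ge2$. Hence $\mu_j+P_j\ge L$. ∎

## 3. Girth at least seven

Suppose $g\ge7$, so that the indices $2,3,g-3,g-2$ are distinct. For $3\le j\le g-3$ put $p_j=s_jP_j/s\ge P_j$, and let $p=\sum'p_j$. By (4) and (2),
$$s(\gamma-p)=c+b,\qquad c>2\mu+\textstyle\sum's_j\mu_j\ge2\mu+2s\nu.\tag{10}$$

**Step 1: $\gamma>2L$.** By (10) and Lemma 2.3(iv),
$$\gamma\ge P_3+P_{g-3}+c/s>2(L-\nu)+2\nu=2L.$$

**Step 2: $b>c$, $\ p>2(c+\mu)$, and $p_j<p-c$ for every $j$.** By (8) we have $a\ge\lambda$. So (1) and (3) give
$$ct=\mu+(a-\lambda)+s\gamma>2L.\tag{11}$$
The list $\mu_2,\dots,\mu_{g-2}$ contains $\mu,\nu,\nu,\mu$ in four distinct positions. Hence Lemma 2.3(i) gives $c-1-\mu_j\ge\mu+\nu$ for $2\le j\le g-2$. By (9), (2) and (11),
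$$L(L-c)\ge(\mu+\nu)(ct-L)>(\mu+\nu)L.$$
Thus $L>c+\mu+\nu$. Lemma 2.3(iv) now gives $b>c$ and $P_3,P_{g-3}>c+\mu$. All three assertions follow.

**Step 3: $b<\gamma$.** Let $M=\max(b,\gamma)$. Then $\lambda<M/2$ by Step 1, and $P_j\le p\le M$ for $3\le j\le g-3$. By (8) and (10),
$$(c-\mu)a\le \frac{cM}2+\mu M+(c-2\mu)M=\frac{cM}2+(c-\mu)M.$$
Since $c-\mu>c/2$, it follows that $a<2M$. By (7), $cb<(2\mu+s\nu)M<cM$. So $b<M$, which means $b<\gamma$.

**Step 4: the contradiction.** By Step 2,
$$\textstyle\sum's_jP_j^2\le s\sum'p_j^2\le sp(p-c).$$
Substitute this in (6), and use $s(\gamma^2-p^2)=(c+b)(\gamma+p)$. Together with (10) and (11), this gives
$$(c+b)(\gamma+p)\le c(ct-sp)+b^2=c\mu+c(a-\lambda)+c(c+b)+b^2.$$
By (7) we have $\mu a\le cb$. Hence (8) and (10) give $c(a-\lambda)\le cb+\mu b+cp$. Therefore
$$(c+b)(\gamma+p)\le(c+b)(c+b+\mu)+cp,$$
that is,
$$(c+b)\bigl[(\gamma-b)+(p-c-\mu)\bigr]\le cp.$$
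By Steps 2 and 3, the first factor on the left exceeds $2c$ and the second exceeds $p/2$. This contradiction excludes $g\ge7$.

## 4. Girth six

Suppose $g=6$. Put
$$K=ct=k-\lambda,\qquad e=\frac Lt,\qquad \varepsilon=\frac LK=\frac ec,\qquad \sigma=s\nu,\qquad d=c-2\mu.$$
Dividing (2) and (5) by $t$ gives
$$d=e+\sigma,\qquad \lambda e=c^2-c-2\mu^2-\sigma\nu.\tag{12}$$
Here $d$ is an integer, $e>0$ and $\sigma\ge\nu$. Hence
$$d\ge\nu+1\ge2.\tag{13}$$

### 4.1. Counting configurations on four vertices

Call two vertices *adjacent* if there is an arc between them in either direction. For an arc $u\to v$ define
$$
\begin{aligned}
S_1&=\{x:x\to u,\ x\to v\},\\
S_2&=\{x:u\to x\to v\},\\
S_3&=\{x:u\to x,\ v\to x\},
\end{aligned}
$$
and let $S=S_1\cup S_2\cup S_3$. The three sets are disjoint, and each has size $\lambda$. There is no arc from $S_j$ to $S_i$ when $i<j$, since such an arc would lie in a directed triangle.

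Let $nk\tau$ be the number of quadruples $(x_1,x_2,x_3,x_4)$ with $x_i\to x_j$ for all $i<j$. Each of the six arcs of such a quadruple can play the role of $u\to v$. Consequently, for each of the six pairs $1\le i\le j\le3$, the number of arcs from $S_i$ to $S_j$ has average $\tau$. Here and below, averages are over all $nk$ arcs $u\to v$.

Put $X=\lambda(\lambda-1)-2\tau$. This is the average number of ordered pairs of distinct nonadjacent vertices in $S_3$, so $X\ge0$. The corresponding average for $S$ is
$$3\lambda(3\lambda-1)-12\tau=3(\lambda L+2X).\tag{14}$$

**Lemma 4.1.** *We have*
$$\frac{\lambda L+2X}{K}\le\min\{\,c-2+\varepsilon,\ \ 4\mu-\lambda\varepsilon\,\}.$$
*Moreover $\mu>\nu$, and in particular $\mu\geq2$.*

*Proof.* Two vertices at distance $j$ have $\mu_j$ common in-neighbours, and these span at most $\binom{\mu_j}2$ arcs. Double counting, followed by (2) and (5), gives
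$$2X\le t\textstyle\sum s_j\mu_j(\mu_j-1)=(c-2)K-\lambda L+L.$$
This is the first bound.

The average number of nonadjacent pairs $(x,y)\in S_1\times S_2$ is $\lambda^2-\tau=(\lambda L+X)/2$. For such a pair, $\partial(x,y)=2$. The vertex $u$ is one of the $c$ vertices with $x\to u\to y$, and $v$ is one of the $\mu$ common out-neighbours of $x$ and $y$. There are $nk_2$ pairs at distance 2, so
$$\lambda L+X\le2tc\mu=2K\mu.$$
This gives the second bound. Since $X\geq0$, it also gives $\lambda\varepsilon\le2\mu$.

Suppose $\nu\ge\mu$. Then $2\mu^2+\sigma\nu\le\nu(2\mu+\sigma)<\nu c$. By (12) and (13), $\lambda\varepsilon>c-1-\nu\ge2\mu$, a contradiction. ∎

### 4.2. A real eigenvalue

**Lemma 4.2.**
$$(L+2)\varepsilon+\sigma+\frac{\lambda L+2X}{K}>\frac{3L\varepsilon}{1+\varepsilon}.$$

*Proof.* The matrix $A$ has six distinct eigenvalues, and the nonreal ones come in conjugate pairs. So there is a real eigenvalue $-\beta\ne k$. A positive multiple of $E_{-\beta}$ is the Gram matrix of real unit vectors $\hat x$, one for each vertex $x$. Write $\hat x\cdot\hat y=\omega_{\partial(x,y)}$. Then $\omega_i=\omega_{6-i}$, the matrix $A_i$ acts on the eigenspace as $k_i\omega_i$, and $\omega_1=-\beta/k<1$.

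Both $A$ and $A^T$ act as $-\beta$ on this eigenspace. Evaluate there the expansions of $A^2$, of $A^2-AA^T$, and of $AA_2-A^TA_2$. Using (1), (2) and (4), respectively, we obtain
$$
\begin{aligned}
K(\omega_2-\omega_1)&=\beta(1-\omega_1),\\
L(\omega_2-\omega_1)+\sigma t(\omega_2-\omega_3)&=1-\omega_1,\\
(c+b)(\omega_2-\omega_3)&=c(\omega_2-\omega_1).
\end{aligned}
$$
It follows that $\beta>0$, that $\omega_3<\omega_2$, and that
$$\frac1\beta=\varepsilon+\frac{\sigma}{c+b}.\tag{15}$$

For an arc $u\to v$, consider the vector
$$\mathbf w=3\hat v+\sum_{x\in S}\hat x.$$
Its coefficients have sum $3L$ and sum of squares $3(L+2)$. Both $u$ and $v$ are adjacent to every vertex of $S$. In particular $\mathbf w\cdot\hat u=3L\omega_1$.

Let $Z$ be the number of ordered pairs of distinct nonadjacent vertices in $S$. Each such pair has inner product at most $\omega_2$. By the Cauchy–Schwarz inequality,
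$$9L^2\omega_1^2\le\|\mathbf w\|^2\le9L^2\omega_1+3(L+2)(1-\omega_1)+Z(\omega_2-\omega_1).$$
Average over all arcs using (14), subtract $9L^2\omega_1$, and divide by $3\beta(1-\omega_1)$. The result is
$$\frac{L+2}{\beta}+\frac{\lambda L+2X}{K}\ge\frac{3L^2}{k}>\frac{3L^2}{K+L}=\frac{3L\varepsilon}{1+\varepsilon}.$$
By Lemma 2.3(iv) and (13), $c+b\ge L+c-\mu\ge L+2$. So (15) gives $(L+2)/\beta\le(L+2)\varepsilon+\sigma$, and the lemma follows. ∎

### 4.3. The contradiction

**Case 1: $c\ge4d-2$.** Then $c\ge3d$, so $\varepsilon<1/3$. Lemma 4.2 and the first bound of Lemma 4.1 give
$$(c+\sigma-2+3\varepsilon)(1+\varepsilon)>L\varepsilon(2-\varepsilon).$$
Let $D=c^2-2\mu^2-\sigma\nu$. By (12), $L\varepsilon=D/c-(1-\varepsilon)$. Hence
$$(c+\sigma)(1+\varepsilon)>\frac Dc(2-\varepsilon)+2\varepsilon(1-2\varepsilon)>\frac Dc(2-\varepsilon).$$
Now $2D=c^2+2cd-d^2-2\sigma\nu$, and in particular $D/c<c/2+d$. Multiplying the last display by $c$ gives
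$$c^2+cd+\sigma e>c^2+2cd-d^2-2\sigma\nu-e\left(\frac c2+d\right).$$
Substituting $e=d-\sigma$ and using $\sigma\ge\nu$, we get
$$c(d+\sigma)<4d^2+2\sigma(2\nu-\sigma)\le4d^2+2\sigma\nu.$$
Since $c\ge2\mu+2>2\nu+2$,
$$\sigma(c-2\nu)\ge\nu(c-2\nu)=c-2+(\nu-1)(c-2\nu-2)\ge c-2.$$
Therefore $c(d+1)<4d^2+2$. But $d\geq2$ gives $c(d+1)\ge(4d-2)(d+1)\ge4d^2+2$, a contradiction.

**Case 2: $c\le4d-3$.** Equivalently, $d\ge2\mu/3+1$. Lemma 4.2 and the second bound of Lemma 4.1 give $3\varepsilon+\sigma+4\mu>3L\varepsilon/(1+\varepsilon)$, that is,
$$(1+\varepsilon)(\sigma+4\mu)+3\varepsilon^2>3\lambda\varepsilon.$$
Multiply by $c$, and use (12) and $c\ge3$:
$$(c+e)(\sigma+4\mu)+e^2>3c^2-3c-6\mu^2-3\sigma\nu.$$
With $c=2\mu+d$ and $e=d-\sigma$, this becomes
$$2\mu^2+6\mu+3d+\sigma(3\nu-2\mu)>4\mu d+2d^2.$$
Since $\mu\ge\nu+1$, we have $3\nu-2\mu\le\nu-2\le d-2$. Also $0<\sigma<d$ and $d\geq2$, so $\sigma(3\nu-2\mu)\le d(d-2)$. Thus
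$$2\mu^2+6\mu>4\mu d+d(d-1)\ge\frac{28}9\mu^2+\frac{14}3\mu.$$
This forces $\mu<6/5$, whereas $\mu\ge2$. Hence $g\ne6$.

## 5. Girth five

Suppose $g=5$. Then $s_2=s_3=1$ and $\mu_2=\mu_3=\mu\ge1$. Put
$$e=c-2\mu,\qquad q=c+2\mu=e+4\mu.$$
By (2), $L=et$, so $e$ is a positive integer. By (5),
$$e\lambda=c(c-1)-2\mu^2.\tag{16}$$
Two equivalent forms of (16) are $eL=e^2+4e\mu+2\mu(\mu-1)$, which shows that $t>1$, and
$$8eL=q^2+6eq+e^2-4q+4e.\tag{17}$$

### 5.1. The underlying strongly regular graph

Let $B=A+A^T$, and let $J$ be the all-ones matrix. Then $A_2+A_3=J-I-B$, and the expansions in Section 2 give
$$B^2=2kI+3\lambda B+q(J-I-B),\tag{18}$$
$$(A-A^T)^2=-2kI-\lambda B+e(J-I-B).\tag{19}$$
By (18), the eigenvalues of $B$ on the orthogonal complement of the all-ones vector are roots of
$$F(Y)=Y^2-(3\lambda-q)Y-(2k-q).$$
Both roots occur, since $I,B,J$ are linearly independent. Denote the larger root by $r$ and the smaller by $-z-1$, and put $R=r+1$. The sum and product of the roots give
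$$2k=q+r(z+1),\qquad R-z=3L-1-q,\qquad Rz=2k-3\lambda-1=qt.\tag{20}$$
Since $R>-z$ and $Rz>0$, both $R$ and $z$ are positive.

**Lemma 5.1.** *The numbers $r\ge0$ and $z\ge1$ are integers, and $e$ and $q$ are even.*

*Proof.* If the roots of $F$ were irrational, each would have multiplicity $(n-1)/2=k+k_2$. Then
$$0=\operatorname{tr}B=2k+(k+k_2)(3\lambda-q).$$
This is impossible, because $3\lambda-q$ is an integer and $k+k_2>2k$. So the roots are integers.

If $e$ were odd, then $q$ would be odd, and $\lambda$ would be even by (16). Then $F(Y)\equiv Y^2+Y+1\pmod 2$, and $F$ would have no integer root. ∎

### 5.2. A Krein condition

**Lemma 5.2.** $q\le z(z+1)$.

*Proof.* Put $\rho=q/z=R/t$ and $G=r+\rho>0$. By (20), $2k=r+zG$. We also have
$$(R-L)(L+z)=L(2L-1-q)+qt=t(2eL-e-qe+q)=c^2t.\tag{21}$$
The last equality uses $eL=c^2-2\mu^2-2\mu$, $\ qe=c^2-4\mu^2$ and $q-e=4\mu$.

Since $A$ is normal, it has an eigenvalue $\theta=(r+i\xi)/2\neq k$ with $\xi$ real. The matrix $J$ vanishes on the $\theta$-eigenspace, so (19) gives
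$$\xi^2=2k+\lambda r+eR=r(L+z)+q+eR=G(L+z).\tag{22}$$
The eigenvalue of $A_2$ on this eigenspace is $v=\theta(\theta-\lambda)/c$. Its real part is determined by $1+r+v+\bar v=0$. Thus
$$v=\frac12\left(-R+i\xi\,\frac{R-L}{c}\right).$$

By the Schur product theorem, the entrywise cube of $E_\theta$ is positive semidefinite. The sum of its entries is therefore nonnegative, which says that
$$1+\frac{2\operatorname{Re}\theta^3}{k^2}+\frac{2\operatorname{Re}v^3}{k^2t^2}\ge0.$$
Multiply by $4k^2$, and use (21), (22) and $R=\rho t$. We obtain
$$4k^2+r^3-\rho^2R-3rG(L+z)+3\rho G(R-L)\ge0.$$
Since $2k=r+zG$, the first three terms sum to $G\,[\,2rz+z^2G+R(r-\rho)\,]$. Divide by $G$, and use $R-3L=z-1-q$ and $q=\rho z$:
$$
\begin{aligned}
0&\le G(z^2+R-3L)+\rho R-rz\\
&=G(z^2+z-q)-r(z+1-\rho)\\
&=(z+1-\rho)(zG-r).
\end{aligned}
$$
Finally, $zG-r=(z-1)r+q>0$. Hence $\rho\le z+1$. ∎

### 5.3. The Diophantine argument

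From (20) and $t=L/e$ we get
$$L(3ez-q)=ez(q+1-z).\tag{23}$$
Put
$$U=\frac qe,\qquad w=3z-U,\qquad h=e(8-3w)=8e-9ez+3q.$$
By Lemma 5.1, $h$ is an even integer. We show that $h=4$.

Equation (23) reads $Lw=z(q+1-z)$. If $w\le0$, then $q\ge U\ge3z$, and the right side is positive while the left side is not. Hence $w>0$.

By (17), $8L=e(U^2+6U+1)-4(U-1)$. Substitute this in $24Lw=24z(q+1-z)$, and use $24zq=8eU(U+w)$. The result is
$$hU^2=w\,(10q+3e-12U+12)+24z(z-1).\tag{24}$$
Since $q=eU\ge2U$, the expression multiplying $w$ is positive. Therefore $h>0$, and so
$$w<\tfrac83,\qquad U>3z-\tfrac83.$$

We have $q=e+4\mu\ge6$ and $q\geq 2U>6z-16/3$. For $z\le3$ these inequalities are incompatible with Lemma 5.2. So $z\ge4$ and $U>9$. Lemma 5.2 also gives
$$3e=\frac{3q}{U}<\frac{3z(z+1)}{3z-8/3}<z+3.$$
Consequently $10q+3e-12U+12<10z^2-25z+47$. As $3U^2>27z^2-48z+21$, equation (24) yields
$$h<\frac{152z^2-272z+376}{27z^2-48z+21}.$$
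The right side is less than 8 for $z\ge4$, because $64z^2-112z-208>0$. It is less than 6 for $z\ge6$, because $10z^2-16z-250>0$. In particular $h\in\{2,4,6\}$.

* If $h=6$, then $3\mid e$, so $e\ge6$ and $q>54$. Lemma 5.2 gives $z\ge7$, and hence $h<6$, a contradiction.
* If $h=2$, then $w=(8-2/e)/3>2$. By (24),
$$2U^2>24z(z-1)=\tfrac83(U+w)(U+w-3)>\tfrac83(U+2)(U-1)>2U^2,$$
a contradiction.

Thus $h=4$, that is,
$$3q=9ez-8e+4.$$
It follows that $e\equiv2\pmod3$ and $3q\equiv4\pmod e$. By (17), $e$ divides $q(q-4)$. Since
$$9q(q-4)=3q(3q-12)\equiv-32\pmod e,$$
we conclude that $e\mid32$. So $e\in\{2,8,32\}$.

Eliminating $L$ between (17) and (23) gives
$$(3ez-q)(q^2+6eq+e^2-4q+4e)=8e^2z(q+1-z).$$
In the three cases this equation reduces as follows.

| $e$ | $q$ | equation for $z$ |
|---|---|---|
| $2$ | $6z-4$ | $z^2-6z+1=0$ |
| $8$ | $24z-20$ | $2z^2-91z+60=0$ |
| $32$ | $96z-84$ | $32z^2-6572z+4977=0$ |

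The first two equations have discriminants $32$ and $7801$, which are not squares ($88^2<7801<89^2$). The left side of the third is odd for every integer $z$. This contradicts Lemma 5.1, so $g\ne5$.

## 6. Proofs of the main results

*Proof of Theorem 1.* Sections 3–5 show that a short distance-regular digraph of girth at least 5 has valency 1, so it is a directed cycle. By Theorem A, every other distance-regular digraph of girth at least 5 is a coclique extension of a directed cycle. Nontrivial examples of girths 3 and 4 are the Paley tournaments on at least seven vertices and the digraphs of [LM]. ∎

*Proof of Corollary 2.* The relations of a P-polynomial scheme are the distance relations of the digraph defined by its first relation. If this digraph had girth 2, its adjacency matrix would be symmetric, and so would the whole scheme. So it has girth $g\ge3$, and Theorem 1 gives $g\le4$. By Theorem A, the number of classes is $g-1$ or $g$. In the latter case the digraph is a proper coclique extension, so the scheme is imprimitive. ∎

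Corollary 3 follows because distance-transitive digraphs are distance-regular.
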